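\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\s}{\mathfrak{s}}
\DeclareMathOperator{\SW}{SW}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Simple type for real Seiberg--Witten invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the simple type problem for the mod $2$ real Seiberg--Witten invariants of a closed $4$-manifold with involution. The answer is governed by an integer, the excess, determined by the fixed surface and the first Betti number of the quotient. The invariants vanish for negative excess and have simple type for excess zero, while every positive excess occurs in an example which is not of simple type. In particular, the mod $2$ $\mathrm{Pin}^-(2)$-monopole invariants of a $4$-manifold with $b_1=0$ have simple type.
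\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The simple type conjecture asserts that the Seiberg--Witten invariants of a closed oriented $4$-manifold with $b_+>1$ vanish when the moduli space has positive dimension. A mod $2$ version was obtained under topological hypotheses by Kato, Nakamura and Yasui \cite{KNY}, and the full conjecture is proved in the recent preprint \cite{ST}.

The same question can be asked for the real Seiberg--Witten invariants \cite{TW,Bar}, which count the solutions fixed by an anti-linear lift of an involution. For a free involution these are the $\mathrm{Pin}^-(2)$-monopole invariants of the quotient \cite{N1,N2}. Nakamura proved that they have simple type for a class of symplectic manifolds with free anti-symplectic involution \cite[Theorem 1.4]{N3}. On the other hand, his connected sum formulae \cite{N2} give nonzero invariants in positive dimension. The aim of this paper is to locate the boundary between these two behaviours.

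Let $X$ be a closed connected oriented smooth $4$-manifold and $\sigma\neq\mathrm{id}$ an orientation-preserving smooth involution. Let $(\s,I)$ be a real $\mathrm{Spin}^c$ structure on $(X,\sigma)$. The fixed set of $\sigma$ is then a closed surface $F$, possibly empty, disconnected or nonorientable. We write $F\cdot F$ for its normal Euler number, and define the \emph{excess} of $\sigma$ by
\[
\varepsilon=b_1(X/\sigma)+\tfrac12\bigl(\chi(F)+F\cdot F\bigr).
\]
The second term vanishes if $\sigma$ is free. It also vanishes if $\sigma$ is anti-symplectic, since $F$ is then Lagrangian.

Let $b_1^\pm$ and $b_+^\pm$ be the dimensions of the $(\pm1)$-eigenspaces of $\sigma^*$ on $H^1(X;\R)$ and $H^+(X)$. When $b_+^-\geq2$, the real invariant is a linear map
\[
\SW_R(X,\s,I)\colon \F[u]\otimes H^*(T_R;\F)\to\F ,
\]
where $\deg u=1$ and $T_R$ is a torus of dimension $b_1^-$. It is supported in degree
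\[
d=\tfrac18\bigl(c_1(\s)^2-\sign(X)\bigr)-b_+^-+b_1^-,
\]
the dimension of the real moduli space. We say that $(X,\sigma)$ has \emph{real simple type} if this map is zero for every $(\s,I)$ with $d>0$.

\begin{Theorem}\label{thm:main}
Suppose $b_+^-\geq2$, and suppose $\SW_R(X,\s,I)(u^kx)\neq0$ for some $x\in H^j(T_R;\F)$. Then
\begin{enumerate}
\item $j\leq\varepsilon$;
\item if $j=\varepsilon$, then $k=0$.
\end{enumerate}
In particular, all mod $2$ real invariants vanish if $\varepsilon<0$, and $(X,\sigma)$ has real simple type if $\varepsilon=0$.
\end{Theorem}

No geometric structure on $X$ is assumed, and $b_1^-$ is arbitrary. For free involutions we obtain the following.

\begin{Corollary}\label{cor:free}
Let $N$ be a closed oriented $4$-manifold with $b_1(N)=0$. Let $X\to N$ be a connected double cover, with local system $\ell$, such that $b_+(N;\ell)\geq2$. Then the mod $2$ $\mathrm{Pin}^-(2)$-monopole invariants of $N$ vanish on every class of positive degree. In degree zero they equal, modulo $2$, the Seiberg--Witten invariants of the pulled-back $\mathrm{Spin}^c$ structures on $X$.
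\end{Corollary}

Nakamura's connected sums show that the hypothesis on the excess cannot be weakened.

\begin{Proposition}\label{prop:sharp}
For every $m\geq1$ there is a free involution of excess $m$, with $b_+^-=3$, such that $\SW_R(ux)\neq0$ for a class $x$ of degree $m-1$.
\end{Proposition}

Thus an integer $\varepsilon$ forces real simple type if and only if $\varepsilon\leq0$.

\begin{Remark}
The proof compares the real and the ordinary invariants by mod $2$ localization. This method is due to Baraglia \cite{Bar}, whose formulae assume $b_1^-=0$. We localize over subtori of the real Picard torus, which removes that assumption and treats free and non-free involutions together. Part (2) of Theorem \ref{thm:main} also uses the theorem of \cite{ST}, so we do not give a new proof of the ordinary conjecture. Part (1) is independent of \cite{ST}.

For positive excess our result is partial: we obtain no upper bound for $k$. See \S\ref{sec:remarks}.
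\end{Remark}

\section{The real monopole map}\label{sec:real}

\subsection{The excess}
A real $\mathrm{Spin}^c$ structure consists of a $\mathrm{Spin}^c$ structure $\s$ and an anti-linear isometric involution $I$ of the spinor bundles $S^\pm$ which covers $\sigma$ and is compatible with Clifford multiplication. Its existence excludes isolated fixed points \cite[\S2]{Bar}.

\begin{Lemma}\label{lem:excess}
$\varepsilon=1+b_+^+-b_+^-+b_1^-$.
\end{Lemma}
\begin{proof}
Let $t_\pm$ be the trace of $\sigma^*$ on $H^\pm(X)$, so that $t_+=b_+^+-b_+^-$. The Lefschetz formula and the $G$-signature theorem give
\[
\chi(F)=2-2(b_1^+-b_1^-)+t_++t_-,\qquad F\cdot F=t_+-t_-.
\]
Add these equations and use $b_1(X/\sigma)=b_1^+$.
\end{proof}

\subsection{Finite-dimensional approximation}
Fix a $\sigma$-invariant metric and an $I$-invariant connection with harmonic curvature. The involution $I$ acts on imaginary-valued forms by $-\sigma^*$. On the space $H^+$ of imaginary self-dual harmonic forms, its fixed part therefore has dimension $b_+^-$ and its $(-1)$-eigenspace has dimension $b_+^+$.

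Let $\Lambda\subset H^1(X;\Z)$ be the lattice of anti-invariant classes. It is primitive, so
\[
T_R=(\Lambda\otimes\R)/\Lambda\quad\text{is a subtorus of}\quad T=H^1(X;\R)/H^1(X;\Z).
\]
The group of harmonic gauge transformations commuting with $I$ is a split extension of $\Lambda$ by $\{\pm1\}$ \cite[\S2]{Bar}. Choose a splitting, and use it to form the monopole map over $T_R$. The constant gauge transformations and $I$ commute with the image of the splitting. They generate a fibrewise action of $\mathrm O(2)$.

Put $n=(c_1(\s)^2-\sign(X))/8$. Finite-dimensional approximation \cite{BF}, \cite[\S4]{Bar} gives an $\mathrm O(2)$-equivariant map of fibrewise one-point compactifications
\[
f\colon (V\oplus U)^+\to(V'\oplus U\oplus H^+)^+
\]
over $T_R$. Here:
\begin{itemize}
\item $V$ and $V'$ are the complexifications of real vector bundles $V_R$ and $V'_R$, of ranks $a\geq1$ and $a'=a-n$. The circle acts by scalars and $I$ acts by conjugation.
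\item $U$ is a real representation on which the circle acts trivially. We write $U=U^I\oplus U^-$ for its eigenspace decomposition under $I$.
\item After a translation in $H^+$, the restriction of $f$ to $U$ is the inclusion of $U$.
\end{itemize}

\subsection{The invariants as Euler classes}
All cohomology groups below have coefficients in $\F$. Choose a basis of $\Lambda$. Let $S\subset T_R$ be a coordinate subtorus of codimension $j$, and let $x_S\in H^j(T_R)$ be its Poincar\'e dual. These classes span $H^j(T_R)$. Set
\[
B=\bigl((V|_S\setminus0)\times U\bigr)/S^1 .
\]
Let $L\to B$ be the complex line bundle associated with this circle quotient, and let $E\to B$ be the bundle associated with $V'\oplus U\oplus H^+$. The involution $I$ acts on $B$, $L$ and $E$.

Choose a nonzero $I$-invariant element $\eta\in H^+$. The choice is immaterial, because $b_+^-\geq2$. The set $f^{-1}(\eta)$ is compact and disjoint from $U$. Hence $f-\eta$ defines an $I$-equivariant section of $E$ with compact zero set. It has a compactly supported equivariant Euler class
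\[
\mathbf e\in H^*_{c,\Z/2}(B).
\]

We first forget the involution. The lattice of $S$ is primitive in $H^1(X;\Z)$. So there are loops $\gamma_1,\dots,\gamma_r$, forming part of a basis of $H_1(X;\Z)/\mathrm{torsion}$, whose holonomies cut out $S$ in $T$. Write $\mu$ for the degree two point class of ordinary Seiberg--Witten theory. Then
\begin{equation}\label{eq:ordinary}
\int_B c_1(L)^k\,\mathbf e\equiv\SW(X,\s)(\mu^k\gamma_1\cdots\gamma_r)\pmod2 .
\end{equation}
Our splitting differs from the one defined by a base point by a homomorphism $\Lambda\to S^1$. This only twists $L$ by a flat line bundle on a torus, so $c_1(L)$ is indeed $\mu$.

Next consider the fixed set. If $Iz=e^{i\theta}z$ with $z\in V$, then $e^{i\theta/2}z\in V_R$. Therefore
\[
B^I=\bigl((V_R|_S\setminus0)\times U^I\bigr)/\{\pm1\}.
\]
Let $L_R\to B^I$ be the associated real line bundle, and put $u=w_1(L_R)$. Over $B^I$ we have an eigenbundle decomposition $E=E^+\oplus E^-$, and the section takes values in $E^+$. Let $e_R\in H_c^*(B^I)$ be its Euler class as a section of $E^+$. The real invariant is
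\begin{equation}\label{eq:real}
\SW_R(X,\s,I)(u^kx_S)=\int_{B^I}u^k\,e_R .
\end{equation}
It can be nonzero only if $k+j=d$. For free $\sigma$, this is the $\mathrm{Pin}^-(2)$-monopole invariant of the quotient, by the correspondence of solutions in \cite[\S4.5]{N1} and \cite[\S2.5]{N2}.

\section{Localization}\label{sec:loc}

\begin{Proposition}\label{prop:loc}
Let $S$ have codimension $j$, and suppose $k=d-j\geq0$.
\begin{enumerate}
\item If $j>\varepsilon$, then $\SW_R(X,\s,I)(u^kx_S)=0$.
\item If $j=\varepsilon$, then
\[
\SW_R(X,\s,I)(u^kx_S)\equiv\SW(X,\s)(\mu^k\gamma_1\cdots\gamma_r)\pmod2 .
\]
\end{enumerate}
\end{Proposition}

\begin{proof}
Write $H^*_{\Z/2}(\mathrm{pt})=\F[v]$. Let $\xi\in H^2_{\Z/2}(B)$ be the equivariant mod $2$ Euler class of the real $2$-plane bundle underlying $L$. Consider
\[
P=\int_B\xi^k\,\mathbf e\in\F[v].
\]
The manifold $B$ is equivariantly the total space of the bundle $\R\oplus U$ over the closed manifold $\mathbb P(V|_S)$. By the Thom isomorphism, the mod $2$ localization formula \cite{AP} applies to compactly supported classes on $B$. If $\nu$ denotes the normal bundle of $B^I$, it gives
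\begin{equation}\label{eq:loc}
P=\int_{B^I}\frac{(\xi^k\,\mathbf e)|_{B^I}}{e(\nu)}\qquad\text{in }\F[v,v^{-1}].
\end{equation}

We compute the terms on the right. Over $B^I$, the bundle $L$ is the sum of two copies of $L_R$, on which $I$ acts by $+1$ and $-1$ respectively. The section has no component in $E^-$. Hence
\[
\xi|_{B^I}=u(u+v),\qquad \mathbf e|_{B^I}=e_R\,e(E^-).
\]
The involution acts by $-1$ on both $E^-$ and $\nu$. For such a bundle $W$, the equivariant Euler class is $e(W)=\sum_iw_i(W)\,v^{\rank W-i}$. The ranks are
\[
\rank E^-=a'+\dim U^-+b_+^+,\qquad \rank\nu=a-1+\dim U^- .
\]
Their difference is $b_+^++1-n$. It follows that
\[
(u+v)^k\,\frac{e(E^-)}{e(\nu)}=v^{\,k+b_+^++1-n}+y,
\]
where $y$ is a Laurent polynomial in $v$ whose coefficients have positive degree in $H^*(B^I)$.

Since $k+j=d$, the class $u^ke_R$ already has top degree on $B^I$. Thus $y$ does not contribute to \eqref{eq:loc}. Moreover $k=n-b_+^-+b_1^--j$, so Lemma \ref{lem:excess} gives
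\[
k+b_+^++1-n=\varepsilon-j .
\]
By \eqref{eq:real}, we conclude that
\[
P=\SW_R(X,\s,I)(u^kx_S)\cdot v^{\,\varepsilon-j}.
\]
As $P$ is a polynomial in $v$, this proves (1). If $j=\varepsilon$, then $P$ has degree zero, so it equals the corresponding nonequivariant integral. Now (2) follows from \eqref{eq:ordinary}.
\end{proof}

\section{Simple type}\label{sec:proofs}

We use two results on the ordinary invariants.

\begin{Theorem}[{\cite[Corollary 1.3]{ST}}]\label{thm:ST}
Let $Y$ be a closed connected oriented smooth $4$-manifold with $b_+(Y)>1$. Then $\SW(Y,\mathfrak t)(\mu^k)=0$ for every $\mathrm{Spin}^c$ structure $\mathfrak t$ and every $k>0$.
\end{Theorem}

\begin{Proposition}[{\cite[Proposition 2.2]{OS}}]\label{prop:surgery}
Suppose $b_+(Y)>1$. Let $Y'$ be obtained from $Y$ by surgery on a loop $\gamma$ which is nonzero in $H_1(Y;\mathbb Q)$, and let $\mathfrak t'$ be the $\mathrm{Spin}^c$ structure agreeing with $\mathfrak t$ away from $\gamma$. For every product $z$ of powers of $\mu$ and classes in $H_1(Y)$,
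\[
\SW(Y,\mathfrak t)(z\gamma)=\pm\SW(Y',\mathfrak t')(z'),
\]
where $z'$ is the image of $z$.
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By linearity we may assume that $x=x_S$ for a coordinate subtorus $S$. Assertion (1) is then Proposition \ref{prop:loc}(1).

Suppose $j=\varepsilon$. By Proposition \ref{prop:loc}(2), the integer $\SW(X,\s)(\mu^k\gamma_1\cdots\gamma_r)$ is odd. Let $Y$ be the result of surgery on disjoint representatives of $\gamma_1,\dots,\gamma_r$. These loops are rationally independent, so the surgeries do not change the rational intersection form. Hence
\[
b_+(Y)=b_+(X)\geq b_+^-\geq2 .
\]
Applying Proposition \ref{prop:surgery} $r$ times, we find a $\mathrm{Spin}^c$ structure $\mathfrak t$ on $Y$ with $\SW(Y,\mathfrak t)(\mu^k)$ odd. Theorem \ref{thm:ST} forces $k=0$, which proves (2).

If $\varepsilon<0$, no $j$ satisfies (1). If $\varepsilon=0$, then a nonzero value requires $j=k=0$, and so $d=0$.
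\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:free}]
For the covering involution, $F=\emptyset$ and $b_+^-=b_+(N;\ell)$. Thus $\varepsilon=b_1(N)=0$, and the first assertion follows from Theorem \ref{thm:main}. Since $b_1^+=0$, we have $T_R=T$. The second assertion is therefore Proposition \ref{prop:loc}(2) with $S=T$ and $k=r=0$.
\end{proof}

\section{Examples}\label{sec:examples}

The examples come from the following case of Nakamura's gluing formula \cite[\S3]{N2}. Let $M$ have $b_1(M)=0$ and $b_+(M)\geq2$, and let $\s_M$ be a $\mathrm{Spin}^c$ structure with zero-dimensional moduli space. Let $Z$ be a connected sum of copies of $S^1\times S^3$, with the double cover which is nontrivial on every summand. Then the $\mathrm{Pin}^-(2)$-monopole invariant of $M\#Z$, for the structure induced by $\s_M$, takes the value $\SW(M,\s_M)\bmod2$ on $ux$. Here $x$ is the top class of $T_R$.

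\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Take $M=K3$ with its spin structure, and let $Z$ have $m$ summands. The double cover of $M\#Z$ is
\[
X=2K3\,\#\,(2m-1)(S^1\times S^3),
\]
and the covering involution exchanges the two $K3$ summands. We have
\[
b_1^+=m,\qquad b_1^-=m-1,\qquad b_+^+=b_+^-=3,\qquad n=4 .
\]
Thus $\varepsilon=m$ and $d=m$, and the top class $x$ of $T_R$ has degree $m-1$. The Seiberg--Witten invariant of $K3$ is $\pm1$, so $\SW_R(ux)=1$.
\end{proof}

By Theorem \ref{thm:main}, a nonzero value $\SW_R(u^kx)$ with $k>0$ requires $\deg x\leq\varepsilon-1$. These examples attain this bound for every $\varepsilon\geq1$.

\section{Concluding remarks}\label{sec:remarks}

When $j<\varepsilon$, the class $P$ of \S\ref{sec:loc} has positive degree in $v$. It is then an invariant of a family over $\R P^{\varepsilon-j}$, to which Theorem \ref{thm:ST} does not apply. This leaves two questions open.
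\begin{itemize}
\item In Proposition \ref{prop:sharp} the exponent of $u$ is $1$. Can $\SW_R(u^kx)$ be nonzero with $k\geq2$ and $b_+^-\geq2$? By Theorem \ref{thm:main}, an example must have $\deg x<\varepsilon$.
\item Is there an analogue of Theorem \ref{thm:main} for the real Bauer--Furuta invariant? That invariant can be nontrivial when all the mod $2$ invariants vanish, as the connected sum formulae of \cite{N2,Bar} show.
\end{itemize}

\end{document}
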